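\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PW}{PW}

\begin{document}
\title[The Nehari problem for an arbitrary convex body]{The Nehari problem for the Paley--Wiener space \\ of an arbitrary convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every convex body in $\mathbb{R}^n$, Nehari's theorem holds in the Schatten class $S_4$, up to an arbitrarily small power of the distance from the spectrum of the symbol to the boundary. The exponent $4$ is sharp. The proof rests on an orthogonality estimate which requires neither smoothness nor curvature, and which also gives a Paley inequality at the vertices of every lattice polytope.
\end{abstract}

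\maketitle

\section{Introduction}
Let $\Omega\subseteq\mathbb{R}^n$ be a bounded open convex set containing the origin, and let $\PW(\Omega)$ consist of the functions in $L^2(\mathbb{R}^n)$ with Fourier support in $\overline{\Omega}$. A tempered distribution $\varphi$ generates the Hankel operator
\[\widehat{\mathbf{H}_\varphi f}(\eta)=\int_\Omega \widehat{f}(\xi)\widehat{\varphi}(\xi+\eta)\,d\xi,\qquad \eta\in\Omega,\]
defined at first for $\widehat f\in C_c^\infty(\Omega)$. Its norm is controlled by
\[\|\varphi\|_*=\inf\big\{\|\psi\|_\infty\,:\,\widehat\psi=\widehat\varphi\text{ in }2\Omega\big\}.\]
The reverse estimate is due to Nehari \cite{Nehari} for a half-line and to Rochberg \cite{Rochberg} for an interval. Brevig and Perfekt \cite{BP} showed that it fails for a disc, and they asked if it can be restored by passing to the Hilbert--Schmidt norm.

\begin{question}
How badly can Nehari's theorem fail on a convex set, and which Schatten norms control $\|\varphi\|_*$?
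\end{question}

Bampouras extended the counterexample to all convex bodies other than polytopes \cite{B23}. He also showed that no $S_p$ with $p>4$ is sufficient if the boundary has a smooth curved piece \cite{B25}. In the positive direction, $S_2$ is sufficient for balls and polyhedra \cite{BaP26}, and in fact for every convex set which contains no line \cite{B26}. Our first result closes the gap between $2$ and $4$ for all convex bodies, at the cost of an arbitrarily small power.

\begin{theorem}\label{thm:nehari}
Let $\varepsilon>0$. There is a constant $C=C(\Omega,\varepsilon)$ such that if $0<\delta<1$ and $\supp\widehat\varphi\subseteq(2-\delta)\Omega$, then
\[\|\varphi\|_*\leq C\delta^{-\varepsilon}\|\mathbf{H}_\varphi\|_{S_4}\qquad\text{and}\qquad \|\varphi\|_*\leq C\delta^{-(n-1)/4-\varepsilon}\|\mathbf{H}_\varphi\|.\]
\end{theorem}

Both estimates are sharp for the disc. The symbol with $k$ bumps from \cite{BP} has $\delta\approx k^{-2}$. After normalization it satisfies $\|\mathbf{H}_\varphi\|\leq1$, $\|\mathbf{H}_\varphi\|_{S_2}\lesssim k$ and $\|\varphi\|_*\gtrsim k^{1/2-\varepsilon}$, so that $\|\mathbf{H}_\varphi\|_{S_p}\lesssim k^{2/p}$ for $p\geq 2$. Up to the factor $\delta^{-\varepsilon}$, no planar convex body admits a worse example.

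That example exploits that a sum of $k$ waves can have $L^1$ norm of order $\sqrt{k}$. The main point of this paper is that frequencies in convex position never cancel substantially more than this, whatever frequencies are added in their convex hull. The statement is simplest on the torus.

\begin{theorem}\label{thm:paley}
Let $q,\varepsilon>0$, and let $P\subseteq[-L,L]^n$, $L\geq2$, be a convex polytope with vertices in $\mathbb{Z}^n$. If $F$ is a trigonometric polynomial with spectrum in $P$, then
\[\bigg(\sum_{v\text{ vertex of }P}|\widehat F(v)|^2\bigg)^{1/2}\leq C(n,q,\varepsilon)\,L^\varepsilon\|F\|_{L^q(\mathbb{T}^n)}.\]
\end{theorem}

In the plane, Paley inequalities of this type go back to Yudin \cite{Yudin}. If the whole spectrum of $F$ lies on a sphere or a paraboloid, the estimate follows from the decoupling theorem of Bourgain and Demeter \cite{BD}. Decoupling for arbitrary convex curves is due to Roy \cite{Roy}. For $n\geq3$ and a general polytope, we are not aware of an earlier proof even when the spectrum consists of the vertices alone.

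Both theorems are deduced from Theorem~\ref{thm:main} below. It says that the boundary pieces of a function with convex spectrum obey Bessel's inequality even after a sparse set has been removed from the domain of integration. The proof is an induction on scales which uses neither decoupling nor multilinear Kakeya estimates. Several ingredients are borrowed. The removal of a small set by Jensen's inequality is classical, and the sections $S_\delta(u)$ are of the kind used by Seeger and Ziesler \cite{SZ}. The reduction to cylinders in Lemma~\ref{lem:stalled} is modelled on Pramanik and Seeger \cite{PS}. The count of pairs of points in Lemma~\ref{lem:fourthirds} is a form of Bourgain's bush argument \cite{Bourgain}.

We have not been able to remove the factors $\delta^{-\varepsilon}$ and $L^\varepsilon$. In particular, we do not answer the following.

\begin{question}
Does every Hankel operator in $S_4$ have a bounded symbol, for every convex body $\Omega$?
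\end{question}

\section{Caps and tubes}
Write $n=d+1$ and $\xi=(u,z)\in\mathbb{R}^d\times\mathbb{R}$. We call $u$ the horizontal variable. Multipliers are normalized by $m(D)e^{ix\cdot\xi}=m(\xi)e^{ix\cdot\xi}$. For symmetric convex bodies, $A\approx A'$ means that $C^{-1}A\subseteq A'\subseteq CA$. The polar body $A^\circ$ satisfies $|A||A^\circ|\approx1$, by John's theorem. A \emph{bump adapted to} $\xi+A$ is a smooth function supported in $\xi+CA$ whose derivatives of order $k$ along vectors in $A$ are bounded by $C_k$.

Fix a convex function $g\colon\mathbb{R}^d\to\mathbb{R}$ and a symmetric convex body $B\subseteq\mathbb{R}^d$. Choose a subgradient $p(u)$ of $g$ at each point. For a depth $\delta>0$, define the section, the box and the tube
\begin{align*}
S_\delta(u)&=\{v\in B\,:\,g(u+v)+g(u-v)-2g(u)\leq\delta\},\\
M_\delta(u)&=\{(v,z)\,:\,v\in S_\delta(u),\ |z-p(u)\cdot v|\leq\delta\},\qquad T_\delta(u)=M_\delta(u)^\circ.
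\end{align*}
By convexity, $(\delta'/\delta)M_\delta(u)\subseteq M_{\delta'}(u)\subseteq M_\delta(u)$ for $\delta'\leq\delta$. The boxes vary slowly:
\begin{equation}\label{eq:slow}
u'\in u+\tfrac34S_\delta(u)\qquad\implies\qquad M_\delta(u')\approx M_\delta(u).
\end{equation}
Indeed, after subtracting the tangent at $u$ we have $g\geq0$, and $g\leq\delta$ on $u+S_\delta(u)$. This gives $\frac18S_\delta(u)\subseteq S_\delta(u')$ and $|p(u')\cdot v|\leq4\delta$ for $v\in S_\delta(u)$. If $v\in S_\delta(u')$, then $g(u'\pm v)\leq3\delta$. Since $u\pm v/2$ is the midpoint of $u'\pm v$ and $2u-u'$, it follows that $v/8\in S_\delta(u)$.

By \eqref{eq:slow} and \cite[Theorem~1.4.10]{Hormander}, every bounded subset of $\mathbb{R}^d$ has a \emph{Whitney partition} at depth $\delta$. This is a partition of unity on the set by bumps adapted to sections $u_\sigma+S_\delta(u_\sigma)$ with centres in the set. The bumps are supported in $u_\sigma+c_0S_\delta(u_\sigma)$, with $c_0$ as small as we like, and the sets $u_\sigma+\frac12S_\delta(u_\sigma)$ have bounded overlap.

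A \emph{system} of depths $\Delta\geq\delta$ consists of $g$, $B$, and finitely many \emph{caps} $\theta=(u_\theta,m_\theta)$ with the properties below. Here $S_\theta$, $M_\theta$, $T_\theta$ are taken at the point $u_\theta$ and the depth $\delta$, and $\xi_\theta=(u_\theta,g(u_\theta))$.
\begin{enumerate}
\item[(i)] The sets $u_\theta+\frac12S_\theta$ have bounded overlap.
\item[(ii)] $m_\theta$ is a bump adapted to $\xi_\theta+M_\theta$ which vanishes unless $u\in u_\theta+\frac12S_\theta$.
\item[(iii)] $M_\Delta(u_\theta)\approx M_\Delta(u_{\theta'})$ and $u_\theta-u_{\theta'}\in CS_\Delta(u_\theta)$ for all $\theta,\theta'$.
\end{enumerate}
A bounded function $F$ is \emph{admissible} if its spectrum is compact and contained in
\[\Gamma=\{(u,z)\,:\,u\in u_0+CB,\ z\geq g(u)-C\delta\},\]
where $u_0$ is one of the centres. We put
\[F_\theta=m_\theta(D)F,\qquad R=\Delta/\delta,\qquad V_\theta=|M_\Delta(u_\theta)|/|M_\theta|.\]
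Then $R\leq V_\theta\leq R^n$ and $\sum_\theta V_\theta^{-1}\lesssim1$, and there are $O(R^d)$ caps. By comparing volumes, only $O(1)$ caps can have comparable sections and centres within a bounded dilate of one of these sections. Multiplication by a Whitney partition splits each $m_\theta$ into $O(1)$ pieces, which again form a system. We are free to change $u$ affinely, to dilate $z$, and to subtract an affine function from $g$.

For a measurable set $X\subseteq\mathbb{R}^n$, a symmetric convex body $T$ and $\lambda\geq2$, let
\[X[T,\lambda]=\big\{x\,:\,|(x+\lambda T)\setminus X|\leq|T|/\lambda\big\}.\]
These are the points around which $X$ almost fills a dilate of $T$.

\begin{theorem}\label{thm:main}
Let $\varepsilon,A>0$ and $R^\varepsilon\geq2$. For every system, every admissible $F$, and every set $X$ of finite measure,
\begin{equation}\label{eq:main}
\sum_\theta\int_{X[T_\theta,R^\varepsilon]}|F_\theta|^2\lesssim R^\varepsilon\int_X|F|^2+R^{-A}|X|\,\|F\|_\infty^2.
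\end{equation}
\end{theorem}

Implied constants may depend on $n$, on fixed exponents such as $\varepsilon$ and $A$, and on the constants in the definitions above, but not otherwise on the system. A constant $C$ appearing in an exponent depends only on $n$. Since $|X[T,\lambda]|\leq2|X|$, we may always assume that $R$ is large. We write $\lessapprox$ for an inequality $\lesssim$ which holds up to a term $O(R^{-A}|X|\|F\|_\infty^2)$ for every $A$. Such terms can be summed over any family of size polynomial in $R$.

The set $X[T,\lambda]$ decreases with $\lambda$, and a bounded change in $T$ is compensated by a bounded change in $\lambda$. By Chebyshev's inequality and Fubini's theorem,
\begin{equation}\label{eq:cheb}
|U\setminus X[T,\lambda]|\leq\lambda^{n+1}|(U+\lambda T)\setminus X|
\end{equation}
for every Borel set $U$. Directly from the definition,
\begin{equation}\label{eq:follow}
|U\setminus Y|\leq\mu|(U+\mu T)\setminus X|\text{ for all }U\quad\implies\quad X[T,2\lambda\mu]\subseteq Y[T,\lambda]
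\end{equation}
when $\mu\geq1$. Hence, if $X_0=X$ and $X_k=X_{k-1}[T_k,\lambda_k]$, where $T_k\subseteq CT_N$ for $1\leq k\leq N$ and $N$ is bounded, then
\begin{equation}\label{eq:chain}
X[T_N,C(\lambda_1\cdots\lambda_N)^{n+1}]\subseteq X_N.
\end{equation}

We will need four lemmas. The first supplies a normal vector for each cap. Let $\|\cdot\|_\theta$ be the norm with unit ball $M_\theta$.

\begin{lemma}\label{lem:normals}
There are vectors $y_\theta\in T_\theta$ such that
\begin{equation}\label{eq:normal}
y_\theta\cdot(\eta-\xi_\theta)\leq1\quad\text{and}\quad\|\eta-\xi_\theta\|_\theta\lesssim2-y_\theta\cdot(\eta-\xi_\theta),\qquad\eta\in\Gamma.
\end{equation}
For a small constant $c>0$, the sets $W_\theta=y_\theta+cT_\theta$ have bounded overlap. In particular, given a symmetric convex body $H$ and $\Lambda\geq1$, there are only $O(\Lambda)$ caps with $H\subseteq M_\theta$ and $|M_\theta|\leq\Lambda|H|$.
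\end{lemma}
\begin{proof}
After increasing the constant in $\Gamma$, we have
\[M_\theta\subseteq(\Gamma-\xi_\theta)\cap(\xi_\theta-\Gamma)\subseteq CM_\theta.\]
Let $y_\theta$ be the centroid of the convex body $\Pi=(\Gamma-\xi_\theta)^\circ\subseteq T_\theta$. For $\eta\in\Gamma$, the functional $\ell(y)=y\cdot(\eta-\xi_\theta)$ is at most $1$ on $\Pi$. The classical inclusion $y_\theta-\Pi\subseteq n(\Pi-y_\theta)$ gives $\ell\geq\ell(y_\theta)-n(1-\ell(y_\theta))$ on $\Pi$. As $\|\eta-\xi_\theta\|_\theta\approx\max_\Pi|\ell|$, this proves \eqref{eq:normal}.

Suppose that $W_\theta$ meets $W_{\theta'}$, and let $a=\|\xi_\theta-\xi_{\theta'}\|_\theta+\|\xi_\theta-\xi_{\theta'}\|_{\theta'}$. By \eqref{eq:normal},
\[a\lesssim4+(y_\theta-y_{\theta'})\cdot(\xi_\theta-\xi_{\theta'})\leq4+ca,\]
so $a\lesssim1$. Thus $\xi_\theta$ is a convex combination of $\xi_{\theta'}$, with weight bounded below, and another point of $\Gamma$. This yields $M_{\theta'}\subseteq CM_\theta$, and by symmetry $M_{\theta'}\approx M_\theta$. Hence there are $O(1)$ such $\theta'$. For the last assertion, note that $W_\theta\subseteq2H^\circ$ and $|W_\theta|\gtrsim|H^\circ|/\Lambda$.
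\end{proof}

The next lemma treats a single cap, and it is the only place where analyticity enters. Here $R$ can be any large number, unrelated to the depths.

\begin{lemma}\label{lem:one}
If $\lambda=R^\varepsilon$, then $\int_{X[T_\theta,\lambda]}|F_\theta|^2\lessapprox\int_X|F|^2$ for each $\theta$.
\end{lemma}
\begin{proof}
After an affine change of frequency variables, $\xi_\theta=0$ and $M_\theta$ is comparable to the unit ball. By \eqref{eq:normal}, we have $w\cdot\eta\leq C$ on $\Gamma$ whenever $|w-y_\theta|\leq c$. Therefore $s\mapsto e^{-iCs}F(x+sw)$ is bounded and holomorphic in the lower half-plane, and
\[\log|F(x-iw)|\leq C+\int_{\mathbb{R}}\log|F(x+sw)|\,\frac{ds}{\pi(1+s^2)}.\]
Set $G(x)=F(x-iy_\theta)$. The sub-mean value inequality on a complex ball of radius $c$ now gives
\[\log|G(x)|\leq C+\int\log|F(x+v)|\,k(v)\,dv,\]
where $k$ is a bounded probability density with $\int_{|v|>t}k\lesssim1/t$.

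If $x\in X[T_\theta,\lambda]+\frac{\lambda}{2}T_\theta$, then $\{v:x+v\notin X\}$ has $k$-measure $O(1/\lambda)$. Multiplying $|F|^2$ by $R^{-A}$ outside $X$ thus changes the last integral by only $O(1)$. By Jensen's inequality,
\[|G(x)|^2\lesssim\int(|F|^21_X)(x+v)\,k(v)\,dv+R^{-A}\|F\|_\infty^2.\]
Finally, $F_\theta$ is the convolution of $G$ with a function from a bounded subset of the Schwartz class, and $\|G\|_\infty\lesssim\|F\|_\infty$. We discard the part of this convolution outside $\frac\lambda2T_\theta$ and integrate over $X[T_\theta,\lambda]$.
\end{proof}

We can insert an intermediate depth into any system.

\begin{lemma}\label{lem:refine}
Let $\delta\leq\delta'\leq\Delta$. There is a system of depths $\Delta,\delta'$, with caps $\sigma$ whose centres lie in $\bigcup_\theta(u_\theta+\frac12S_\theta)$, such that
\[F_\theta=\sum_\sigma m_\theta(D)F_\sigma,\]
with $O(1)$ terms for each $\theta$. The caps $\theta$ for which a given $\sigma$ occurs form a system of depths $\delta',\delta$, and they satisfy $T_\sigma\subseteq CT_\theta$.
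\end{lemma}
\begin{proof}
Take a Whitney partition $\alpha_\sigma$ of $\bigcup_\theta(u_\theta+\frac12S_\theta)$ at depth $\delta'$, and set
\[m_\sigma(u,z)=\alpha_\sigma(u)\,\beta\big((z-g(u_\sigma)-p(u_\sigma)\cdot(u-u_\sigma))/\delta'\big),\]
where $\beta\in C_c^\infty(\mathbb{R})$ equals $1$ on a large interval. Then $\sum_\sigma m_\sigma=1$ on the support of each $m_\theta$. If $m_\theta m_\sigma\neq0$, then $M_{\delta'}(u_\theta)\approx M_\sigma$ by \eqref{eq:slow}, and the remaining assertions follow.
\end{proof}

By \eqref{eq:slow}, the boxes at $u_\sigma$ of any depth at least $\delta'$ are comparable to those at one of the original centres. Properties of these boxes are therefore inherited by the new systems.

Lastly, we can cut the spectrum into slabs if the set of integration is thick in the dual direction. Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb{Z}}\chi(t-j)=1$.

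\begin{lemma}\label{lem:cut}
Let $a\in\mathbb{R}^n$, $\lambda=R^\varepsilon$ and $F_j=\chi(a\cdot D-j)F$. If $Y+[-\lambda,\lambda]a\subseteq X$, then $\sum_j\int_Y|F_j|^2\lessapprox\int_X|F|^2$.
\end{lemma}
\begin{proof}
We have $F_j(x)=\int F(x+sa)\kappa(s)e^{-ijs}\,ds$ for a Schwartz function $\kappa$. By periodization and Parseval's identity,
\[\sum_j|F_j(x)|^2\lesssim\int|F(x+sa)|^2|\kappa(s)|^2(1+s^2)\,ds.\]
Discard the range $|s|>\lambda$ and integrate over $Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We distinguish between two kinds of behaviour. As the depth decreases, the sections may shrink at a definite rate in all directions, or they may stall in some direction.

Let $0<\rho\leq1/2$ and $c>0$. A system is \emph{$(\rho,c)$-shrinking} if there is a symmetric convex body $B^0\supseteq B$ such that, with $S^0$ and $M^0$ defined using $B^0$ in place of $B$, the boxes $M^0_\Delta(u_\theta)$ are mutually comparable and
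\[S^0_{\delta''}(u_\theta)\subseteq C(\delta''/\delta')^\rho S^0_{\delta'}(u_\theta)\]
whenever $\delta\leq\delta''\leq\delta'\leq\Delta$ and $\delta'/\delta''\geq R^c$. The purpose of $B^0$ is to keep the class stable when $B$ is cut by a slab.

\begin{lemma}\label{lem:shrinking}
For all $\rho,\gamma,\varepsilon>0$ there is $c>0$ such that every $(\rho,c)$-shrinking system satisfies
\begin{equation}\label{eq:gamma}
\sum_\theta V_\theta^{-\gamma}\int_{X[T_\theta,R^\varepsilon]}|F_\theta|^2\lessapprox R^\varepsilon\int_X|F|^2.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\rho$, and call $\gamma$ attainable if the assertion holds for every $\varepsilon$. By Lemma~\ref{lem:one}, $\gamma=1$ is attainable. It is enough to show that if $\gamma\leq1$ is attainable, then so is
\[\gamma'=\gamma-\frac{\rho^2\gamma^2}{3n^2}.\]
Let $\lambda=R^{\varepsilon'}$, where $\varepsilon'$ is small compared to $\varepsilon$. The systems used below have depth ratio at least $R^{\rho^2}$ and are $(\rho,c/\rho^2)$-shrinking. If $c$ is small enough, they satisfy \eqref{eq:gamma} with $\lambda$ in place of $R^\varepsilon$. We refer to this as the hypothesis.

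Normalize so that $\Delta=1$ and the boxes $M^0_1(u_\theta)$ are comparable to the unit ball. Put
\[\delta_1=\delta^{\rho^2},\qquad\delta_2=\delta^\rho,\qquad K=\delta_1^{-\gamma/(3n)}.\]
Apply Lemma~\ref{lem:refine} at depth $\delta_2$ to get caps $\tau$, and refine these at depth $\delta_1$ to get caps $\sigma$. The ratios $V_\sigma$ and $V_\tau$ are taken relative to depth $1$. Consider the bodies
\[H_t=\{v\in B:|v|\leq t\}\times[-t,t],\]
which do not depend on the cap. Convexity and the shrinking condition give
\begin{equation}\label{eq:sandwich}
M_\tau\subseteq CH_{\delta_1}\subseteq C^2M_\sigma\qquad\text{and}\qquad M_\theta\subseteq CH_{\delta_2}\subseteq C^2M_\tau
\end{equation}
for all $\sigma,\tau,\theta$. Choose a parallelepiped $Q_0\approx H_{\delta_2}^\circ$. Then $T_\sigma,T_\tau\subseteq CQ_0$ and $Q_0\subseteq CT_\theta$.

We will construct sets $X_\tau$ such that
\begin{align}
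\sum_\tau V_\tau^{-\gamma}\int_{X_\tau}|F_\tau|^2&\lessapprox K^{-\gamma}\lambda^C\int_X|F|^2,\label{eq:gain}\\
|U\setminus X_\tau|&\lesssim\lambda^C|(U+C\lambda Q_0)\setminus X|\quad\text{for all }U.\label{eq:small}
\end{align}
This will be sufficient. Indeed, \eqref{eq:small} and \eqref{eq:follow} give $X[T_\theta,\lambda^C]\subseteq X_\tau[T_\theta,\lambda]$. Applying the hypothesis to each $F_\tau$ and $X_\tau$, from depth $\delta_2$ to depth $\delta$, and then \eqref{eq:gain}, we get
\[\sum_\theta V_\theta^{-\gamma}\int_{X[T_\theta,\lambda^C]}|F_\theta|^2\lessapprox K^{-\gamma}\lambda^C\int_X|F|^2.\]
Since $V_\theta^{\gamma-\gamma'}\leq R^{n(\gamma-\gamma')}=K^\gamma$, this is \eqref{eq:gamma} for $\gamma'$.

Tile $\mathbb{R}^n$ by translates $Q$ of $Q_0$. Fix one of them, let $Q^*$ be its concentric dilate by a large multiple of $\lambda$, and set
\[E=Q^*\setminus X,\qquad X_\sigma=(X\cap Q^*)[T_\sigma,\lambda].\]
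We define $X_\tau\cap Q$ in three steps.

\emph{Step 1: all but a few caps $\sigma$ have a smooth direction.} Let $\nu$ be the sum of two probability measures. The first has density proportional to $|\widehat{1_E}|^2$, and it is omitted if $|E|=0$. The second is uniform on a small fixed multiple of $H_{\delta_1}$, which lies in every $M_\sigma$. Call $\sigma$ \emph{smooth} if there is $e\in\mathbb{R}^d\times\{0\}$ such that
\begin{equation}\label{eq:smooth}
\max_{\xi\in M_\sigma}e\cdot\xi=1\qquad\text{and}\qquad\nu\{\xi\in M_\sigma:|e\cdot\xi|>1/K\}\leq K^{-2}.
\end{equation}
We claim that only $O(K^{3d})$ caps are not smooth.

Choose $\eta_1,\dots,\eta_d$ independently according to the normalization of $\nu$, and let $H$ be the convex hull of the points $\pm\eta_j$ and $\pm(0,\delta_1)$. Suppose that $\sigma$ is not smooth. Given $\eta_1,\dots,\eta_{j-1}$, take a horizontal $e$ which annihilates them and is normalized as in \eqref{eq:smooth}. With probability at least $K^{-2}/2$, we have $\eta_j\in M_\sigma$ and $|e\cdot\eta_j|>1/K$. Hence, with probability $\gtrsim K^{-2d}$,
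\[H\subseteq M_\sigma\qquad\text{and}\qquad|M_\sigma|\lesssim K^d|H|.\]
By Lemma~\ref{lem:normals}, each $H$ has this relation to only $O(K^d)$ caps. Taking expectations proves the claim.

As $V_\sigma^\gamma\geq K^{3n}$, Lemma~\ref{lem:one} now gives
\begin{equation}\label{eq:few}
\sum_{\sigma\text{ not smooth}}V_\sigma^{-\gamma}\int_{X_\sigma}|F_\sigma|^2\lessapprox K^{-\gamma}\int_{X\cap Q^*}|F|^2.
\end{equation}
For the smooth caps, the hypothesis gives
\begin{equation}\label{eq:many}
\sum_{\sigma\text{ smooth}}V_\sigma^{-\gamma}\int_{X_\sigma}|F_\sigma|^2\lessapprox\lambda\int_{X\cap Q^*}|F|^2.
\end{equation}
Here and in the next two steps, the error terms involve $|X\cap Q^*|$ in place of $|X|$, so they can be summed over $Q$.

\emph{Step 2: a smooth cap can be cut for free.} Let $\sigma$ be smooth, with direction $e$. The uniform part of $\nu$ forces $|e\cdot\xi|\lesssim1/K$ on $H_{\delta_1}$. Thus $Ke\in CQ_0$, and by \eqref{eq:sandwich} every $M_\tau$ lies in a slab $|e\cdot\xi|\leq C_1/K$. Define
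\[X_\sigma'=\{x:x+[-\lambda,\lambda]Ke\subseteq X_\sigma\},\qquad F_{\sigma,j}=\chi(Ke\cdot D-j)F_\sigma.\]
Replace $B$ by $B\cap\{|e\cdot v|\leq C_1/K\}$. This leaves the sections $S_\tau$ unchanged, while it reduces the volume of the boxes at depth $\delta_1$ by a factor $\gtrsim K$.

For each $j$, the caps $\tau$ whose multipliers meet the spectrum of $F_{\sigma,j}$ then form a shrinking system of depths $\delta_1,\delta_2$. The function $F_{\sigma,j}$ is admissible for it, and the volume ratios are $\lesssim V_\tau/(KV_\sigma)$. Each $\tau$ occurs for $O(1)$ values of $j$. The hypothesis, followed by Lemma~\ref{lem:cut}, yields
\begin{equation}\label{eq:second}
\sum_\tau\Big(\frac{V_\tau}{V_\sigma}\Big)^{-\gamma}\int_{X'_\sigma[T_\tau,\lambda]}|m_\tau(D)F_\sigma|^2\lessapprox K^{-\gamma}\lambda\int_{X_\sigma}|F_\sigma|^2,
\end{equation}
where the sum is over the caps $\tau$ for which $\sigma$ occurs. If $\sigma$ is not smooth, set $X'_\sigma=X_\sigma$. The hypothesis then gives \eqref{eq:second} without the factor $K^{-\gamma}$.

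Let $X_\tau\cap Q$ be the intersection of $Q$ with the $O(1)$ sets $X'_\sigma[T_\tau,\lambda]$ for which $\sigma$ occurs in the decomposition of $F_\tau$. Combining \eqref{eq:few}, \eqref{eq:many} and \eqref{eq:second}, and summing over $Q$, we obtain \eqref{eq:gain}.

\emph{Step 3: little has been removed.} We claim that
\begin{equation}\label{eq:removed}
|(Q+\lambda T_\tau)\setminus X_\sigma'|\lesssim\lambda^C|E|.
\end{equation}
This follows from \eqref{eq:cheb} if $\sigma$ is not smooth. If $\sigma$ is smooth, choose an even probability density $k$, with spectrum in $M_\sigma$, such that $k\gtrsim\lambda^{-n}|T_\sigma|^{-1}$ on $\lambda T_\sigma$. Put $h=1_E*k$. At each point $x$ of the set in \eqref{eq:removed},
\begin{equation}\label{eq:large}
\sup_{|s|\leq\lambda K}h(x+se)\gtrsim\lambda^{-n-1}.
\end{equation}
Write $h=h_1+h_2$, where $h_1=\chi_0(Ke\cdot D)h$ and $\chi_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. By \eqref{eq:smooth},
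\[\|h_1\|_1\lesssim|E|\qquad\text{and}\qquad\|h_2\|_2^2\lesssim K^{-2}|E|.\]
If a function $f$ has spectrum in $\{|e\cdot\xi|\leq a\}$ and $p\geq1$, then convolution with a reproducing kernel along $e$ shows that
\[\int\sup_{|s|\leq b}|f(x+se)|^p\,dx\lesssim(1+ab)\|f\|_p^p.\]
We use this with $b=\lambda K$, taking $a=2/K$ and $p=1$ for $h_1$, and $a=1$ and $p=2$ for $h_2$. It follows that \eqref{eq:large} holds only on a set of measure $\lesssim(\lambda^{n+2}+\lambda^{2n+3}K^{-1})|E|$, which proves \eqref{eq:removed}.

By \eqref{eq:cheb}, we now have $|Q\setminus X_\tau|\lesssim\lambda^C|Q^*\setminus X|$. Summing over the tiles which meet $U$ gives \eqref{eq:small}.
\end{proof}

When the sections stall, we lower the dimension instead.

\begin{lemma}\label{lem:stalled}
Assume Theorem~\ref{thm:main} in dimension $n-1$, and let $1/\rho$ be an integer. If $S_\theta\not\subseteq C^{-1}R^{-\rho}S_\Delta(u_\theta)$ for every $\theta$, then \eqref{eq:main} holds with $\varepsilon=C\rho$.
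\end{lemma}
\begin{proof}
Normalize so that $\Delta=1$ and the boxes $M_1(u_\theta)$ are comparable to the unit ball. After dividing the caps into $d$ classes, we may assume that each $S_\theta$ contains a vector $v$ with $|v_1|\gtrsim R^{-\rho}$. Put $w=R^{-2\rho}$.

We first cut into slabs of width $w$. Lemma~\ref{lem:refine} at depth $1$ replaces $F$ by $O(1)$ functions $F_\sigma$, to each of which Lemma~\ref{lem:one} applies with $\lambda=R^\rho$. Fix one, and set
\[F_j=\chi(D_1/w-j)F_\sigma,\qquad Y=X[T_\sigma,R^{4\rho}].\]
Only $O(1/w)$ of the $F_j$ are non-zero. Since $Y+[-R^{3\rho},R^{3\rho}]e_1\subseteq X[T_\sigma,R^\rho]$, Lemma~\ref{lem:cut} gives $\int_Y|F_j|^2\lessapprox\int_X|F|^2$.

Fix $j$, and use primes for objects defined with $B'=B\cap\{|v_1|\leq w\}$. Multiply the $m_\theta$ by a cutoff to the $j$th slab, and split the products by a Whitney partition. We get a system for $B'$ for which $F_j$ is admissible, and its tubes satisfy $C^{-1}T_\theta\subseteq T'\subseteq Cw^{-1}T_\theta$. Factors of $1/w$ are acceptable losses. By \eqref{eq:cheb} and \eqref{eq:follow}, it is therefore enough to prove \eqref{eq:main}, with $\varepsilon=C\rho$, for this system, the function $F_j$ and the set $Y$.

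Refine it successively at the depths $t_k=R^{-k\rho}$, $0\leq k<1/\rho$, and put $\lambda=R^{\rho^2}$. The passage to the $O(1)$ caps at depth $t_0$ is covered by Lemma~\ref{lem:one}. In each of the remaining $1/\rho$ steps we start from a function $G$ whose horizontal spectrum lies in some $u_*+\frac12S'_{t_k}(u_*)$, and pass to caps $\tau$ at depth $t_{k+1}$. We will show that
\begin{equation}\label{eq:step}
\sum_\tau\int_{Z[T'_\tau,\lambda^C]}|G_\tau|^2\lessapprox\lambda\int_Z|G|^2
\end{equation}
for every set $Z$ of finite measure. Iterating this and using \eqref{eq:chain} will complete the proof, since $\lambda^{C/\rho}=R^{C\rho}$.

Splitting the multipliers and discarding those which annihilate $G$, we may assume that each $m_\tau$ is supported over $u_\tau+c_0S'_\tau$, and that these sets lie in $u_*+\frac23S'_{t_k}(u_*)$. Subtract from $g$ its tangent at $u_*$. The uncut section $S=S_{t_k}(u_*)$ contains a vector $v$ with $|v_1|\gtrsim R^{-\rho}$, so
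\[v'=(w/v_1)v\in CR^{-\rho}S.\]
On $u_*+\frac34S$, the function $g$ is $O(t_k)$-Lipschitz in the norm of $S$. Hence translation by $v'$ changes $g$ by only $O(t_{k+1})$ there. After a shear we have $v'=we_1$.

Write $u=(u_1,\tilde u)$, let $a$ be the first coordinate of $u_*$, and define
\[\tilde g(\tilde u)=g(a,\tilde u),\qquad\tilde B=\{\tilde v:(0,\tilde v)\in B'\}.\]
Then $g(u)=\tilde g(\tilde u)+O(t_{k+1})$ on the spectrum of $G$ and on the supports of the $m_\tau$. Moreover, $(we_1,0)\in CM'_{t_{k+1}}(u)$ at every point $u$ of the segment from $u_\tau$ to $(a,\tilde u_\tau)$. Using \eqref{eq:slow} a bounded number of times, we find that
\[M'_\tau\approx[-w,w]\times\tilde M_\tau,\]
where $\tilde M_\tau$ is the box of $\tilde g$ and $\tilde B$ at the point $\tilde u_\tau$ and the depth $t_{k+1}$.

If $c_0$ is small, we can thus choose bumps $\tilde m_\tau(\tilde u,z)$ which equal $1$ on $\supp m_\tau$ and which, with the centres $\tilde u_\tau$, form a system of depths $t_k,t_{k+1}$ in dimension $n-1$. Each slice $G(x_1,\cdot)$ is admissible for it. Apply Theorem~\ref{thm:main} to the slices $Z_{x_1}$ of $Z$ and integrate in $x_1$. This gives
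\[\sum_\tau\int_{Z_\tau}|\tilde m_\tau(D)G|^2\lessapprox\lambda\int_Z|G|^2,\qquad Z_\tau=\big\{(x_1,\tilde x):\tilde x\in Z_{x_1}[\tilde M_\tau^\circ,\lambda]\big\}.\]
By \eqref{eq:cheb} on each slice, and then \eqref{eq:follow}, we have $Z[T'_\tau,\lambda^C]\subseteq Z_\tau[T'_\tau,\lambda]$. Since $G_\tau=m_\tau(D)\tilde m_\tau(D)G$, Lemma~\ref{lem:one} applied to $\tilde m_\tau(D)G$ and $Z_\tau$ now proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Final part of the proof of Theorem~\ref{thm:main}]
We use induction on $n$. If $n=1$, there are $O(1)$ caps and Lemma~\ref{lem:one} applies. Let $n\geq2$, let $\rho$ be the reciprocal of a large integer, and take $c<1$ from Lemma~\ref{lem:shrinking} with $\gamma=\varepsilon=\rho$.

Fix $\theta$, and measure intervals of depths by their logarithmic length. Call $[\delta'',\delta']$ \emph{stalled} if
\[S_{\delta''}(u_\theta)\not\subseteq(\delta''/\delta')^\rho S_{\delta'}(u_\theta),\]
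and call it \emph{shrinking} if it has no stalled subinterval of relative length at least $c$. Start with $[\delta,\Delta]$. If it is not shrinking, remove such a stalled subinterval, and repeat the procedure on the at most two intervals which remain.

After $k$ rounds, the intervals not yet classified have total length at most $(1-c)^k\log R$. Choose $k$ with $(1-c)^k\leq\rho$. We have then divided $[\delta,\Delta]$ into at most $N=3^k$ intervals. Declare the unclassified intervals, and all those shorter than $(\rho/N)\log R$, to be \emph{leftover}. Their total length is at most $2\rho\log R$.

Rounding the interior endpoints to powers of $2$ only affects constants. After this, the caps fall into $O((\log R)^N)$ classes, each with a common division and common labels. Fix a class, and apply Lemma~\ref{lem:refine} successively at the endpoints. Let $R_j$ be the depth ratio of the $j$th interval.
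\begin{itemize}
\item On a shrinking interval we use Lemma~\ref{lem:shrinking}, with $B^0=B$ and $\lambda_j=R_j^\rho$. The loss is $R_j^{(n+1)\rho}$.
\item On a stalled interval we use Lemma~\ref{lem:stalled}, with $\lambda_j=R_j^{C\rho}$. The loss is $R_j^{C\rho}$.
\item On a leftover interval we use Lemma~\ref{lem:one} for each cap, with $\lambda_j=R^{\rho/N}$. The loss is $R_j^d$.
\end{itemize}
In the first two cases $R_j\gtrsim R^{\rho/N}$, so the error terms are acceptable. The product of the losses and the product of the $\lambda_j$ are both $O(R^{C\rho})$. By \eqref{eq:chain}, we obtain \eqref{eq:main} with $\varepsilon=C\rho$. As $C$ depends only on $n$ and $\rho$ is arbitrarily small, we are done.
\end{proof}

\section{Proof of Theorem~\ref{thm:paley}}
We may assume that $q\leq1$. By forming pyramids over $P$, we may also assume that $P$ has interior points. The facets of $P$ have integer outer normals of size $O(L^{n-1})$. If $y$ is the sum of $n$ independent such normals at a vertex $v$, then $y\cdot(v-\eta)\geq1$ for every other vertex $\eta$. By convexity, $y\cdot(v-\eta)\gtrsim|v-\eta|/L$ on $P$.

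Divide the vertices into $2n$ classes according to the position and the sign of the largest coordinate of $y$, and consider one class. After permuting and reflecting the coordinates, each $v=(u_v,z_v)$ in the class satisfies
\[z\geq z_v+p_v\cdot(u-u_v)+L^{-C}|u-u_v|,\qquad(u,z)\in P,\]
with $|p_v|\lesssim1$. Let $g(u)$ be the maximum of the right hand side over the class. Then $g$ is convex and $O(1)$-Lipschitz, $P$ lies above its graph, and $g(u_v)=z_v$.

Let $B$ be the ball of radius $L$, let $\Delta=L$, and let $\delta$ be a small constant times $L^{-C}$. The boxes $M_\Delta(u_v)$ are comparable to a ball of radius $L$, while the boxes $M_\delta(u_v)$ lie in a small fixed ball. We thus get a system with one cap for each $v$, such that
\[F_v(x)=\widehat F(v)e^{iv\cdot x},\]
each tube $T_v$ contains a period cube, and $L\leq R\lesssim L^{C+1}$.

Let $Q$ be a very large cube, and set
\[X=\{x\in Q:|F(x)|\leq\mu\},\qquad\mu^q=C'R^{(n+1)\varepsilon}\|F\|_q^q.\]
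If the constant $C'$ is large, then periodicity and Chebyshev's inequality show that $\frac12Q\subseteq X[T_v,R^\varepsilon]$. Dividing \eqref{eq:main} by $|Q|$, we get
\[\sum_v|\widehat F(v)|^2\lesssim R^\varepsilon\mu^2+R^{-A}\|F\|_\infty^2.\]
By Nikolskii's inequality, $\|F\|_\infty\lesssim L^{n/q}\|F\|_q$. Since $\varepsilon$ and $A$ are arbitrary, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:nehari}}
We will argue by duality. The exponent $4/3$ arises when we balance Theorem~\ref{thm:main} against the fact that two points determine a line.

\begin{lemma}\label{lem:fourthirds}
Consider a system with $\Delta\approx1$ and $R\geq 2$, in which $g$ is $O(1)$-Lipschitz and $B$ and the boxes $M_\Delta(u_\theta)$ are comparable to unit balls. If $F\in L^1$ is admissible and has spectrum in a fixed ball, then for every $\varepsilon>0$,
\begin{align}
\sum_\theta|M_\theta|^{-1/3}\|F_\theta\|_{4/3}^{4/3}&\lesssim R^\varepsilon\|F\|_1^{4/3},\label{eq:43}\\
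\sum_\theta\|F_\theta\|_1&\lesssim R^{(n-1)/4+\varepsilon}\|F\|_1.\label{eq:ell1}
\end{align}
\end{lemma}
\begin{proof}
Put $\lambda=R^\varepsilon$, where we may assume that $\varepsilon<1$ and that $R$ is large. For a set $E$, let
\[Z_\theta=\{x:|(x+\lambda T_\theta)\cap E|>|T_\theta|/\lambda\}.\]
We first show that
\begin{equation}\label{eq:bush}
\sum_\theta|Z_\theta||T_\theta|\lesssim\lambda^C|E|^2.
\end{equation}
Let $\kappa$ be a small multiple of $\lambda^{-n-1}$, and define
\begin{align*}
a(x,y)&=\int_0^11_E(x+sy)\,ds,\\
b(x,y)&=\iint_{\substack{0\leq s,s'\leq1\\|s-s'|\geq\kappa}}1_E(x+sy)1_E(x+s'y)\,ds\,ds'.
\end{align*}
Then $b\geq a^2-2\kappa a$. If $x\in Z_\theta$ and $y\in W_\theta\subseteq2T_\theta$, the average of $a(\cdot,y)$ over $x+3\lambda T_\theta$ is at least $4\kappa$. The average of $b(\cdot,y)$ is therefore at least $8\kappa^2$, and so $\int b(x,y)\,dx\geq8\kappa^2|Z_\theta|$. Since the sets $W_\theta$ have bounded overlap,
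\[\kappa^2\sum_\theta|Z_\theta||T_\theta|\lesssim\iint b(x,y)\,dx\,dy\leq\kappa^{-n}|E|^2.\]
In the last step we changed variables to $x+sy$ and $x+s'y$. This proves \eqref{eq:bush}.

Let $\|F\|_1=1$. Then $\|F\|_\infty$, $\|F_\theta\|_1$, $\|F_\theta\|_\infty$ and $\|\nabla F_\theta\|_\infty$ are all $O(1)$. The values $|F_\theta|\leq R^{-4n}$ contribute $O(1)$ to \eqref{eq:43}. At the cost of a factor $(\log R)^2$, we may restrict to the caps with $|M_\theta|\approx\mu$ and to a single level $t\geq R^{-4n}$. It then suffices to prove that the sets $Y_\theta=\{|F_\theta|>t\}$ satisfy
\begin{equation}\label{eq:level}
\sum_\theta|Y_\theta|\lesssim\lambda^C\mu^{1/3}t^{-4/3}.
\end{equation}

For $\beta>0$, let $E=\{|F|>\beta\}$ and $X=\bigcup_\theta(Y_\theta+\lambda T_\theta)\setminus E$. Then $|E|\leq1/\beta$ and $\int_X|F|^2\leq\beta$. The bounds for $F_\theta$ show that $Y_\theta$ is covered by $O(t^{-n-1})$ unit balls, so $|X|\lesssim R^C$. Every point of $Y_\theta$ lies in $X[T_\theta,\lambda]$ or in $Z_\theta$. Hence Theorem~\ref{thm:main} and \eqref{eq:bush} give
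\[\sum_\theta|Y_\theta|\lesssim\lambda\beta t^{-2}+\lambda^C\mu\beta^{-2}+R^{-A}.\]
Choosing $\beta=\mu^{1/3}t^{2/3}$, we obtain \eqref{eq:level}, and hence \eqref{eq:43}.

To prove \eqref{eq:ell1}, choose a Schwartz function $\omega$ with compact spectrum such that $\sum_{k\in\mathbb{Z}^n}\omega(x-k)=1$. The functions $F^k(x)=F(x)\omega(x/R-k)$ are admissible, and $\sum_k\|F^k\|_1\lesssim\|F\|_1$. As each $T_\theta$ lies in a ball of radius $O(R)$, the $L^1$ norm of $m_\theta(D)F^k$ outside the ball $|x-Rk|\leq\lambda R$ is
\[\lesssim R^{-A}\int|F(x)|(1+|x/R-k|)^{-n-1}\,dx.\]
Inside this ball, H\"older's inequality and \eqref{eq:43} bound the sum over $\theta$ of the $L^1$ norms by a constant times
\[\Big((\lambda R)^n\sum_\theta|M_\theta|\Big)^{1/4}\lambda\|F^k\|_1.\]
Since $\sum_\theta|M_\theta|\lesssim1/R$, summing over $k$ proves \eqref{eq:ell1}.
\end{proof}

We next decompose $2\Omega$. For $\xi\in2\Omega$, let $\mathcal{M}(\xi)=(2\Omega-\xi)\cap(\xi-2\Omega)$. By convexity, $\mathcal{M}(\xi')\approx\mathcal{M}(\xi)$ when $\xi'\in\xi+\frac34\mathcal{M}(\xi)$. There is therefore a partition of unity $\alpha_\theta$ on $2\Omega$ by bumps adapted to $\zeta_\theta+\mathcal{M}_\theta$, where $\mathcal{M}_\theta=\mathcal{M}(\zeta_\theta)$. We can take $\alpha_\theta$ supported in $\zeta_\theta+c_0\mathcal{M}_\theta$, with $c_0$ small, and the sets $\zeta_\theta+\frac12\mathcal{M}_\theta$ with bounded overlap. Put $\varphi_\theta=\alpha_\theta(D)\varphi$. Besov estimates of the following kind are known, see \cite{BaP24}. We include the short proof.

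\begin{lemma}\label{lem:besov}
We have $\sup_\theta\|\varphi_\theta\|_\infty\lesssim\|\mathbf{H}_\varphi\|$ and $\sum_\theta|\mathcal{M}_\theta|\|\varphi_\theta\|_4^4\lesssim\|\mathbf{H}_\varphi\|_{S_4}^4$.
\end{lemma}
\begin{proof}
Let $a_\theta\geq0$ be a bump which is supported in $\frac12(\zeta_\theta+\frac12\mathcal{M}_\theta)\subseteq\Omega$ and equals $1$ on $\frac12(\zeta_\theta+\frac14\mathcal{M}_\theta)$. Let $f_{\theta,x}$ be the unit vector in $\PW(\Omega)$ whose Fourier transform is a positive multiple of $a_\theta(\xi)e^{ix\cdot\xi}$. Up to a factor comparable to $1$,
\[b_\theta(x)=\langle\mathbf{H}_\varphi f_{\theta,x},f_{\theta,-x}\rangle\]
equals $|\mathcal{M}_\theta|^{-1}(a_\theta*a_\theta)(D)\varphi(x)$. Since $a_\theta*a_\theta\approx|\mathcal{M}_\theta|$ near $\supp\alpha_\theta$, we have $\|\varphi_\theta\|_p\lesssim\|b_\theta\|_p$ for $1\leq p\leq\infty$. This proves the first estimate.

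By Plancherel's theorem and bounded overlap,
\[\sum_\theta|\mathcal{M}_\theta|\int|\langle f,f_{\theta,x}\rangle|^2\,dx\lesssim\|f\|_2^2.\]
Moreover, $|b_\theta(x)|^4\leq\langle(\mathbf{H}_\varphi^*\mathbf{H}_\varphi)^2f_{\theta,x},f_{\theta,x}\rangle$. The second estimate follows on expanding in the eigenvectors of $\mathbf{H}_\varphi^*\mathbf{H}_\varphi$.
\end{proof}

\begin{proof}[Final part of the proof of Theorem~\ref{thm:nehari}]
Let $\widehat F\in C_c^\infty(2\Omega)$. Choose adapted bumps $m_\theta$ which equal $1$ on $\supp\alpha_\theta$ and are supported in $\zeta_\theta+2c_0\mathcal{M}_\theta$. With $F_\theta=m_\theta(D)F$,
\begin{equation}\label{eq:pairing}
|\langle F,\varphi\rangle|\leq\sum_\theta\int|F_\theta||\varphi_\theta|.
\end{equation}
Only those $\theta$ for which $\zeta_\theta$ has distance $\gtrsim\delta$ from the boundary of $2\Omega$ contribute.

Cover this boundary by finitely many patches. In suitable coordinates, $2\Omega$ lies above the graph of a Lipschitz convex function $g\colon\mathbb{R}^d\to\mathbb{R}$, and it coincides with the region above this graph near the patch. Let $B$ be the unit ball. If $\zeta_\theta=(u_\theta,g(u_\theta)+t)$ is close to the patch, then $\mathcal{M}_\theta\approx M_t(u_\theta)$, with constants independent of $c_0$.

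For small $c_0$, the pairs $(u_\theta,m_\theta)$ which belong to one patch and one dyadic range of $t$ thus form a system as in Lemma~\ref{lem:fourthirds}, with $R\approx1/t\lesssim1/\delta$. This gives $O(\log(2/\delta))$ systems. Only $O(1)$ indices $\theta$ remain, and for these Young's inequality is sufficient. Hence
\[\sum_\theta|\mathcal{M}_\theta|^{-1/3}\|F_\theta\|_{4/3}^{4/3}\lesssim\delta^{-\varepsilon}\|F\|_1^{4/3}\qquad\text{and}\qquad\sum_\theta\|F_\theta\|_1\lesssim\delta^{-(n-1)/4-\varepsilon}\|F\|_1,\]
the sums being over the contributing $\theta$. By \eqref{eq:pairing}, H\"older's inequality and Lemma~\ref{lem:besov},
\[|\langle F,\varphi\rangle|\lesssim\delta^{-\varepsilon}\min\big(\|\mathbf{H}_\varphi\|_{S_4},\,\delta^{-(n-1)/4}\|\mathbf{H}_\varphi\|\big)\,\|F\|_1.\]
The Hahn--Banach theorem extends this functional to $L^1(\mathbb{R}^n)$ with the same bound. The extension is given by a bounded function $\psi$ such that $\widehat\psi=\widehat\varphi$ in $2\Omega$.
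\end{proof}

\end{document}
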